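\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\maj}{maj}
\def\Pr{\mathbb{P}}
\def\F{\mathbb{F}}
\def\vv{\mathbf{v}}
\def\uu{\mathbf{u}}
\def\e{\mathbf{e}}

\title{Learning with Finite Memory by Copying and Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents take turns guessing a binary state of the world. Each sees a private signal with bounded likelihood ratio and the previous $K$ guesses. Drakopoulos, Ozdaglar, and Tsitsiklis proved that the guesses can be made to converge to the state in probability exactly when $K\geq 2$, and that they can never be made to do so almost surely. We give a short, self-contained proof of this theorem.

For $K=2$, we use three rules: occasionally announce your own vote, copy the agent two places back, or take a majority of three. The error probability is then bounded through a telescoping sum, and it decays polynomially, which it does not under the original construction. For $K=1$, a one-step inequality shows that a small error probability cannot decrease.

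We also recover, by a short argument, the companion result that forward looking agents do not learn in equilibrium.
\end{abstract}

\section{Introduction}

This paper concerns the sequential decision model of Drakopoulos, Ozdaglar, and Tsitsiklis \cite{DOT}, which extends that of Cover \cite{Cov69}. Agent $n$ announces a guess $x_n$ of an unknown bit $\theta$, using a private signal and the guesses $x_{n-K},\ldots,x_{n-1}$. The likelihood ratio of a signal is bounded, so no single signal is nearly conclusive. The main theorem of \cite{DOT} states that suitable rules give $x_n\to\theta$ in probability if and only if $K\geq 2$, and that no rules give $x_n\to\theta$ almost surely.

The hardest part is the construction for $K=2$. The guesses are the only memory of the system. They have to record evidence against the prevailing opinion, and yet each of them has to be correct with probability close to one. Our aim is to meet these two demands with as little machinery as possible, and to prove the impossibility statements with similar economy.

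\subsection{Summary of the paper and its contributions}

The four theorems below are due to \cite{DOT}. We prove them under the same hypotheses, using only elementary probability and no result from the cited papers.

\begin{enumerate}
\item[(a)] \emph{No almost sure learning (Theorem~\ref{thm:as}).} We keep the idea of \cite{DOT}, which is to compare two infinite products. Applying it directly to a permanent herd gives a lemma that also serves in (d).

\item[(b)] \emph{No learning for $K=1$ (Theorem~\ref{thm:one}).} The proof in \cite{DOT} uses (a), two lemmas on transition probabilities, a division of time into blocks, and a case distinction within each block. We add the two conditional error probabilities and examine a single step.

\item[(c)] \emph{Learning for $K\geq2$ (Theorem~\ref{thm:two}).} This is our main contribution. The construction in \cite{DOT} alternates two kinds of blocks, separated by transient agents. Its two sequences of block lengths are tuned so that, of four series comparable to $\sum 1/(m\log^{c}m)$, two converge and two diverge. A Borel--Cantelli argument follows. Three changes remove these ingredients. First, a symmetric vote and a majority rule let one kind of block challenge either opinion. Second, blocks of odd length pass on their outcome with no transient agents. Third, we choose the probability of a challenge so that block $m$ corrects a mistake with probability exactly $1/m$. The error recursion then telescopes.

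\item[(d)] \emph{No learning in equilibrium (Theorem~\ref{thm:game}).} As in \cite{DOT}, we show that late agents would never leave a herd. We bound the payoff from staying directly from the assumption of learning, without estimating how long the herd lasts.
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{se:lit} discusses earlier work and the ideas borrowed from it, and Section~\ref{se:model} sets up the model. Sections~\ref{se:as}--\ref{se:game} prove the four theorems in order. Section~\ref{se:conc} concludes.

\section{Related literature}\label{se:lit}

\subsection{Statistics/engineering literature}

Cover \cite{Cov69} showed that a time-varying rule with four memory states can distinguish two coins, by changing its opinion only after a long run of contrary observations. Koplowitz \cite{Kop75} showed that three states suffice and two do not. See \cite{BOS} for a survey. In these works the contents of the memory need not themselves be correct guesses. That requirement was met in \cite{DOT}, by starting run tests rarely and at random, and by encoding a test in progress as an alternating string of decisions. We retain Cover's run tests and both of these devices. We know of no proof of Theorem~\ref{thm:two} other than the one in \cite{DOT}.

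Our other tools are also familiar. Drawing a vote from one's posterior is known as probability matching, and its error probability \eqref{eq:q} is the limiting nearest neighbor risk of Cover and Hart \cite{CH67}. Overwriting a stored value with probability $1/m$ at step $m$ is the rule of reservoir sampling \cite{Vit85}. The idea behind our proof of Theorem~\ref{thm:one} is that a bounded signal cannot justify overruling a very reliable predecessor. This is the classical reason for the failure of myopic agents in a tandem \cite{Cov69,PA92}; we only point out that it disposes of arbitrary rules as well.

\subsection{Economics literature}

Bayesian agents who see all earlier decisions may herd on the wrong one \cite{Ban92,BHW92}. A known remedy is to have occasional agents act on their own signals. Peres, R\'acz, Sly, and Stuhl \cite{PRSS} find the best frequency of such agents, and Cheng, Hann-Caruthers, and Tamuz \cite{CHT} give a simple deterministic way to select them. Both protocols have polynomially small errors. However, their agents consult an unbounded number of past decisions, so they do not apply when $K$ is fixed.

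\section{The Model and Preliminaries}\label{se:model}

\subsection{The observation model}

The \textbf{state of the world} $\theta$ is uniform on $\{0,1\}$, and $\Pr^j$ denotes probability conditional on $\theta=j$. Under $\Pr^j$, the \textbf{private signals} $s_1,s_2,\ldots$ are independent with law $\F_j$ on a measurable space $S$, where $\F_0\neq\F_1$. Agent $n$ sees $s_n$ and $\vv_n=(x_{n-K},\ldots,x_{n-1})$, with entries of nonpositive index omitted, and makes the \textbf{decision}
\[
x_n=d_n(\vv_n,s_n,z_n)\in\{0,1\}.
\]
The variables $z_n$ provide private randomization. They are independent of one another and of $(\theta,s_1,s_2,\ldots)$. The sequence of measurable maps $d_n$ is a \textbf{decision profile}. Our negative results cover both deterministic and randomized profiles. Our construction, like that of \cite{DOT}, is randomized; Section~\ref{se:remarks} shows that this cannot be avoided in general.

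\subsection{An assumption and the definition of learning}

The following is a standing hypothesis.

\begin{assumption}[Bounded likelihood ratios]\label{as:blr}
There is a finite $C$ such that $\F_j(A)\leq C\,\F_{1-j}(A)$ for $j=0,1$ and all measurable $A\subseteq S$.
\end{assumption}

In particular, an event determined by finitely many of the pairs $(s_n,z_n)$ has positive probability under both states or under neither. For $n>K$ and $b,j\in\{0,1\}$, let
\[
\gamma_n^j(b)=\Pr^j\big(d_n((b,\ldots,b),s_n,z_n)\neq b\big)
\]
be the probability that agent $n$ contradicts $K$ predecessors who all decided $b$. Conditioning on $z_n$ and using Assumption~\ref{as:blr} gives
\begin{equation}\label{eq:blr}
\gamma_n^{j}(b)\leq C\,\gamma_n^{1-j}(b).
\end{equation}

\begin{definition}
A profile \textbf{learns almost surely} if $\Pr(x_n\to\theta)=1$. It \textbf{learns in probability} if $\Pr(x_n\neq\theta)\to0$.
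\end{definition}

Write $\e=(1,\ldots,1)\in\{0,1\}^K$. By the union bound, learning in probability implies
\begin{equation}\label{eq:window}
\Pr^1(\vv_n=\e)\to1,\qquad \Pr^0(\vv_n=\e)\to0.
\end{equation}

\section{Impossibility of almost sure learning}\label{se:as}

\begin{theorem}\label{thm:as}
Whatever the value of $K$, no profile learns almost surely.
\end{theorem}

For $N>K$, let $H_N$ be the event that $x_n=1$ for all $n\geq N-K$. It occurs exactly when $\vv_N=\e$ and $d_n(\e,s_n,z_n)=1$ for all $n\geq N$. By independence,
\begin{equation}\label{eq:herd}
\Pr^j(H_N)=\Pr^j(\vv_N=\e)\prod_{n\geq N}\big(1-\gamma_n^j(1)\big).
\end{equation}

\begin{lemma}\label{lem:herd}
If a profile learns in probability, then $\Pr^1(H_N)=0$ for every $N>K$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:herd} is positive if and only if each of its factors is positive and $\sum_{n\geq N}\gamma_n^j(1)<\infty$. The first condition does not depend on $j$, since each factor involves finitely many agents. Neither does the second, by \eqref{eq:blr}. It remains to note that $\Pr^0(H_N)\leq\lim_n\Pr^0(x_n=1)=0$.
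\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
A profile that learns almost surely also learns in probability. Lemma~\ref{lem:herd} then gives $\Pr^1(x_n\to1)=\Pr^1(\bigcup_N H_N)=0$, a contradiction.
\end{proof}

\section{No learning in probability when $K=1$}\label{se:one}

\begin{theorem}\label{thm:one}
For $K=1$, no profile learns in probability.
\end{theorem}

\begin{proof}
Let
\[
a_n=\Pr^0(x_n=1)+\Pr^1(x_n=0)=2\,\Pr(x_n\neq\theta).
\]
We have $a_n>0$, because $\Pr^0(x_n=1)=0$ forces $\Pr^1(x_n=0)=1$. Contradicting a predecessor who decided $b$ creates an error if $\theta=b$ and removes one otherwise. Therefore, by \eqref{eq:blr},
\begin{align*}
a_n-a_{n-1}&=\sum_{b=0}^1\Big[\Pr^b(x_{n-1}=b)\,\gamma_n^b(b)\\
&\qquad\qquad-\Pr^{1-b}(x_{n-1}=b)\,\gamma_n^{1-b}(b)\Big]\\
&\geq(1-a_{n-1}-Ca_{n-1})\sum_{b=0}^1\gamma_n^b(b).
\end{align*}
Thus $a_n\geq a_{n-1}$ whenever $a_{n-1}\leq1/(1+C)$. A positive sequence with this property cannot tend to zero.
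\end{proof}

\section{Learning in probability when $K\geq2$}\label{se:two}

\subsection{Reduction to symmetric binary votes}

Let $\mu=\F_0+\F_1$ and $\pi=d\F_1/d\mu$, so that $1-\pi=d\F_0/d\mu$. Agent $n$ privately draws a \textbf{vote} $y_n\in\{0,1\}$, equal to $1$ with probability $\pi(s_n)$. Given $\theta$, the votes are independent, and
\begin{equation}\label{eq:q}
\Pr^0(y_n=1)=\Pr^1(y_n=0)=\int\pi(1-\pi)\,d\mu=:q.
\end{equation}
Since $\pi(1-\pi)\leq1/4$ and $\mu(S)=2$, we have $q\leq1/2$. Equality would force $\pi=1/2$ almost everywhere, that is, $\F_0=\F_1$. So under either state a vote is correct with the same probability $p=1-q>1/2$.

\subsection{The decision profile}

For $m\geq1$, set
\[
k_m=\lfloor\log_2m\rfloor,\qquad \epsilon_m=\frac{1}{m\,p^{k_m}}.
\]
As $m\geq2^{k_m}$, we have $\epsilon_m\leq(2p)^{-k_m}$. Hence $\epsilon_m\leq1$ and $\epsilon_m\to0$.

Agent $1$ decides $0$ and forms block $1$. For $m=2,3,\ldots$, block $m$ consists of the next $2k_m-1$ agents. The rule of agent $n$ depends on its position within the block.
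\begin{enumerate}
\item[(i)] \emph{Position $1$:} toss a coin with probability $\epsilon_m$ of heads. Decide $y_n$ on heads and $x_{n-1}$ on tails.
\item[(ii)] \emph{Positions $2,4,\ldots$:} decide $x_{n-2}$.
\item[(iii)] \emph{Positions $3,5,\ldots$:} decide $\maj(x_{n-2},x_{n-1},y_n)$, the majority of these three bits.
\end{enumerate}

The even positions remember the decision that preceded the block, and the odd positions carry a challenge to it. For example, a block of five agents that follows a $0$ reads
\[
00000,\qquad 10000,\qquad 10100,\quad\text{or}\quad 10101.
\]
In the last case the challenge has succeeded, and the next block inherits a $1$.

\begin{theorem}\label{thm:two}
For every $K\geq2$ there is a profile that learns in probability, namely the one above.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
Let $w_m$ be the last decision of block $m$. Consider a block $m\geq2$ and write $w=w_{m-1}$. By (ii), all agents in even positions decide $w$. An agent who uses (iii) therefore decides $1-w$ if and only if $x_{n-2}=y_n=1-w$. Together with (i), this shows two things:
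\begin{itemize}
\item on tails, the entire block decides $w$;
\item $w_m\neq w$ if and only if the coin shows heads and all $k_m$ votes in odd positions equal $1-w$.
\end{itemize}

Given $\theta$, the coin and these votes are independent of $w$. So a wrong $w$ is overturned with probability $\epsilon_mp^{k_m}=1/m$, and a correct $w$ with probability $\epsilon_mq^{k_m}=(q/p)^{k_m}/m$. The error probability $r_m=\Pr(w_m\neq\theta)$ thus satisfies
\[
m\,r_m\leq(m-1)\,r_{m-1}+(q/p)^{k_m}.
\]
Summing, and using $r_1\leq1$ and $k_1=0$, we get
\begin{equation}\label{eq:average}
r_m\leq\frac1m\sum_{i=1}^m(q/p)^{k_i}.
\end{equation}
The terms tend to zero because $q<p$, and hence so does their average. Finally, an agent $n$ in block $m$ can err only if $w_{m-1}$ is wrong or the coin shows heads, so
\begin{equation}\label{eq:all}
\Pr(x_n\neq\theta)\leq r_{m-1}+\epsilon_m.
\end{equation}
The right-hand side tends to zero as $n\to\infty$.
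\end{proof}

\subsection{Remarks on the construction}\label{se:remarks}

None of the following is needed for the theorems.

\emph{The rate is polynomial.} Let $\alpha=\log_2(2p)$. Assumption~\ref{as:blr} gives $q>0$, so $0<\alpha<1$. Both $\epsilon_m$ and $(q/p)^{k_m}$ are at most $(2p)^{-k_m}\leq(2/m)^\alpha$. By \eqref{eq:average}, the bound \eqref{eq:all} is $O(m^{-\alpha})$. An agent $n$ in block $m\geq2$ has $m\leq n\leq2m\log_2m$, and therefore
\[
\Pr(x_n\neq\theta)=O\big((\log n/n)^{\alpha}\big).
\]
In contrast, when $\theta=1$ the profile of \cite{DOT} starts from the wrong opinion and corrects it in its $m$th segment with probability $o(1/m)$. That opinion survives $m$ segments with probability $m^{-o(1)}$, so the error is not $O(n^{-c})$ for any $c>0$.

\emph{The block outcomes converge almost surely,} as they do in \cite{DOT}. Indeed, $\sum_m(q/p)^{k_m}/m<\infty$, so almost surely only finitely many blocks overturn a correct decision. Hence $w_m$ converges, and the limit is $\theta$ because $r_m\to0$.

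\emph{Randomization is necessary when $S$ is finite.} Suppose that a deterministic profile learns in probability. From $\Pr^1(\vv_n=\e)\gamma_n^1(1)\leq\Pr^1(x_n=0)$ and \eqref{eq:window} we get $\gamma_n^1(1)\to0$. These numbers lie in the finite set $\{\F_1(A):A\subseteq S\}$, so they are eventually zero. Then \eqref{eq:herd} gives $\Pr^1(H_N)>0$ for large $N$, contrary to Lemma~\ref{lem:herd}.

\section{Forward looking agents}\label{se:game}

Fix $\delta\in[0,1)$ and give agent $n$ the payoff
\[
G_n=\sum_{k\geq n}\delta^{k-n}\mathbf{1}_{x_k=\theta},
\]
which lies between $0$ and $D=1/(1-\delta)$. Let $U_n(b;\uu,s)$ be its expected payoff, given $\vv_n=\uu$ and $s_n=s$, when it decides $b$ and all other agents follow the profile.

\begin{definition}
A profile is an \textbf{equilibrium} if, whenever $\Pr(\vv_n=\uu)>0$, the decision $d_n(\uu,s,z)$ maximizes $U_n(\,\cdot\,;\uu,s)$ for almost all $(s,z)$.
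\end{definition}

\begin{theorem}\label{thm:game}
Whatever the values of $K$ and $\delta\in[0,1)$, no equilibrium learns in probability.
\end{theorem}

\begin{proof}
Suppose that some equilibrium does, and let $n$ be large. By Bayes' rule, Assumption~\ref{as:blr}, and \eqref{eq:window}, the posterior $\Pr(\theta=1\mid\vv_n=\e,s_n=s)$ is, for almost all $s$, at least
\[
\phi_n=\frac{\Pr^1(\vv_n=\e)}{\Pr^1(\vv_n=\e)+C\,\Pr^0(\vv_n=\e)}\to1.
\]
Let $V_n=\mathbb{E}[G_n\mid\theta=1,\vv_{n+1}=\e]$. Then
\[
0\leq D-V_n\leq\frac{D\,\sup_{k\geq n}\Pr^1(x_k=0)}{\Pr^1(\vv_{n+1}=\e)}\to0.
\]

If agent $n$ sees $\e$ and decides $1$, then $\vv_{n+1}=\e$. Later decisions are functions of $\vv_{n+1}$ and of the pairs $(s_k,z_k)$ with $k>n$. So the agent's expected payoff given $\theta=1$ is $V_n$, whatever its signal. If it decides $0$ instead, it loses the first term of $G_n$ when $\theta=1$. Thus, for almost all $s$,
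\begin{align*}
U_n(1;\e,s)&\geq\phi_nV_n\to D,\\
U_n(0;\e,s)&\leq D-\phi_n\to D-1.
\end{align*}
These bounds do not depend on $s$, so the equilibrium has $\gamma_n^1(1)=0$ for all large $n$. By \eqref{eq:herd}, $\Pr^1(H_N)=\Pr^1(\vv_N=\e)>0$ for large $N$. This contradicts Lemma~\ref{lem:herd}.
\end{proof}

\section{Conclusions}\label{se:conc}

The proofs show why the threshold lies at $K=2$. With one observed decision, every change of opinion rests on a single signal, and such changes cannot help once the error is small. With two, alternate agents can preserve the old opinion while the others collect arbitrarily many votes against it.

We have not optimized the rate of learning. Our profile has error $O(n^{-c})$ for every $c<\log_2(2p)$. No profile achieves this with $c>1$, since summable errors would give almost sure learning and contradict Theorem~\ref{thm:as}. We leave open the best exponent as a function of $K$, $\F_0$, and $\F_1$.

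\end{document}
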